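\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\fL{(-\Delta)^{\sigma/2}}

\begin{document}

\title[Non-local Schauder estimates]{A short proof of Schauder estimates for non-local elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{45K05, 35B65, 35B50}
\keywords{non-local elliptic equations, Schauder estimates, maximum principle, heat semigroup.}

\begin{abstract}
We give a short, self-contained proof of the Dini and Schauder estimates of Dong and Kim for non-local operators of order $\sigma\in(0,2)$ with measurable, non-symmetric kernels. The maximum principle is applied to the Laplacian of the heat extension of the solution, and the resulting inequality is integrated in time. One computation covers every $\sigma$ and Dini, H\"older, and Lipschitz data. The constants do not depend on $\sigma$ or on the upper bound of the kernel, and no cancellation condition is needed when $\sigma=1$.
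\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the regularity of bounded solutions to
\begin{equation}\label{eq}
Lu-\lambda u=f\quad\text{in }\bR^d,
\end{equation}
where $\lambda\ge0$ and
\begin{equation}\label{L}
Lu(x)=\int_{\bR^d}\big(u(x+y)-u(x)-y\cdot\nabla u(x)\chi^{(\sigma)}(y)\big)K(y)\,dy.
\end{equation}
Here $\sigma\in(0,2)$, and $\chi^{(\sigma)}$ equals $0$, $1_{B_1}$, or $1$ according as $\sigma<1$, $\sigma=1$, or $\sigma>1$. The kernel is measurable and satisfies
\begin{equation}\label{ell}
(2-\sigma)\nu|y|^{-d-\sigma}\le K(y)\le(2-\sigma)\Lambda|y|^{-d-\sigma}
\end{equation}
for some $0<\nu\le\Lambda<\infty$. The basic example is $L=-\fL$, whose kernel is $c_{d,\sigma}|y|^{-d-\sigma}$ with
\begin{equation}\label{c}
c_{d,\sigma}=\frac{2^{\sigma-1}\sigma\,\Gamma((d+\sigma)/2)}{\pi^{d/2}\,\Gamma(1-\sigma/2)}.
\end{equation}

Dong and Kim \cite[Theorems 1.1 and 1.2]{DK} showed that $\fL u$ is uniformly continuous when $f$ is Dini continuous, and belongs to $C^\alpha$ when $f$ does, with bounds that survive the limit $\sigma\to2$. Their proof starts from the $L_2$ theory and the local H\"older estimate of \cite{DK12}. It continues with a Campanato iteration, and then with a difference quotient argument for large $\alpha$. Campanato's method was later used for fully nonlinear equations with Dini data in \cite{DZ,DJZ}.

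Two other methods are closer to ours. Bass \cite{Bass} writes $L$ as a multiple of $-\fL$ plus another L\'evy generator and factors the semigroup of $L$ accordingly. He then uses bounds for the derivatives of the stable density, which he obtains by subordination. See also \cite{MP,BK,Kuhn} for proofs based on L\'evy processes and their densities. Ling and Zhao \cite{LZ} instead use Littlewood--Paley theory and the frequency localized maximum principle of Wang and Zhang \cite{WZ}, which they extend to rough kernels by compactness and analyticity; see also \cite{LiZ}. These papers treat several situations that we do not consider, such as degenerate kernels and variable drifts. On the other hand, the frequency localized principle is not uniform as $\sigma\to2$, since it fails for the Laplacian \cite{Li,CR}. For instance, $v(x)=(9\cos x-\cos3x)/8$ has its maximum $1$ at the origin, but $\fL v(0)=(9-3^\sigma)/8\to0$. For second-order operators, Choi and Ryu \cite{CR} restore the principle by changing the norm.

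Our aim is to prove both theorems of Dong and Kim using only the Gaussian kernel and elementary integration theory.

We first set up some notation. All functions are real valued, and $\|\cdot\|$ is the supremum norm on $\bR^d$. We write
$$
\delta_hg=g(\cdot+h)-g,\qquad \omega_g(r)=\sup_{|h|\le r}\|\delta_hg\|.
$$
A bounded function $g$ is Dini continuous if $\int_0^1\omega_g(r)\,dr/r<\infty$. For $\alpha\in(0,1)$, the space $C^\alpha$ consists of the bounded functions with $[g]_{C^\alpha}=\sup_{r>0}r^{-\alpha}\omega_g(r)<\infty$. We put $\|g\|_{C^{0,1}}=\|g\|+\sup_{r>0}r^{-1}\omega_g(r)$. Throughout the paper, $N$ denotes a constant depending \emph{only on $d$}.

\begin{theorem}\label{thm1}
Let $\sigma\in(0,2)$ and $\lambda\ge0$, let $K$ satisfy \eqref{ell}, and let $u\in C^2_{\mathrm{loc}}\cap L_\infty$ solve \eqref{eq}.

i) If $f$ is bounded, then
\begin{equation}\label{sup}
\lambda\|u\|\le\|f\|,\qquad \lambda\,\omega_u(r)\le\omega_f(r)\quad\text{for all }r>0.
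\end{equation}

ii) If $f$ is Dini continuous, then $\fL u$ is bounded and uniformly continuous, and for all $r>0$,
\begin{equation}\label{dini}
\omega_{\fL u}(r)\le\frac N\nu\Big(\int_0^r\frac{\omega_f(\rho)}{\rho}\,d\rho+r\int_r^\infty\frac{\omega_f(\rho)}{\rho^2}\,d\rho\Big).
\end{equation}
\end{theorem}

The right-hand side of \eqref{dini} has the same form as in the second-order theory; see \cite{Wang}. For power moduli it gives the following.

\begin{theorem}[Schauder estimate]\label{thm2}
Let $\sigma$, $\lambda$, $K$, and $u$ be as in Theorem \ref{thm1}.

i) If $f\in C^\alpha$ with $\alpha\in(0,1)$, then $u$ and $\fL u$ belong to $C^\alpha$, and
\begin{equation}\label{holder}
[\fL u]_{C^\alpha}+\lambda[u]_{C^\alpha}\le\Big(1+\frac{N}{\nu\alpha(1-\alpha)}\Big)[f]_{C^\alpha}.
\end{equation}

ii) If $f\in C^{0,1}$, then for $0<r\le1/2$,
\begin{equation}\label{loglip}
\omega_{\fL u}(r)+\lambda\,\omega_u(r)\le N(1+\nu^{-1})\,r|\log r|\,\|f\|_{C^{0,1}}.
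\end{equation}
\end{theorem}

The proof rests on one inequality. Let $P_t=e^{t\Delta}$ be the ordinary heat semigroup, and let
$$
\kappa=(2-\sigma)\nu/c_{d,\sigma}.
$$
In Proposition \ref{key} we show that
\begin{equation}\label{main}
\kappa\,\|\fL v\|\le\int_0^\infty\|\Delta P_t(L-\lambda)v\|\,dt.
\end{equation}
The reason is that the lower bound in \eqref{ell} is a mixture of Gaussians. Consequently, the maximum principle for $\Delta P_tv$ controls the differences $m(t)-m(t+\tau)$ of the scalar function $m(t)=\|\Delta P_tv\|$, and these differences telescope when integrated in $t$. Taking $v=\delta_hu$ in \eqref{main} gives \eqref{dini}.

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} contain Theorems 1.1 and 1.2 of \cite{DK}. The condition $\int_{\partial B_r}yK\,dS=0$, assumed there for $\sigma=1$, is not needed, because the gradient term in \eqref{L} vanishes at a maximum point. The upper bound in \eqref{ell} serves only to make the integrals converge. The solvability and local results that \cite{DK} derives from its Theorem 1.2 are not reproved here.
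\end{remark}

\begin{remark}
Several ingredients are borrowed. Retaining only the stable part of $K$ is Bass's idea \cite{Bass}, and applying the maximum principle to a filtered solution comes from \cite{WZ,LZ}. The subordination formula is Bochner's \cite{Bochner}, and measuring smoothness by the heat semigroup goes back to Taibleson \cite{Taibleson}; see \cite{Stinga} for the use of both in the study of $\fL$. The bump function in Lemma \ref{max} and the deduction of boundedness from \eqref{dini} are as in \cite{DK}. Our contribution is the telescoping argument leading to \eqref{main}, which we have not found in the literature. No result from these references is assumed in the proofs.
\end{remark}

Section \ref{sec2} records standard facts about $L$ and the heat kernel. Section \ref{sec3} contains the proofs of \eqref{main} and of the two theorems.

\section{Auxiliary estimates}\label{sec2}

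Let $C_b^2$ be the space of $C^2$ functions that are bounded together with their first and second derivatives. For $u\in C^2_{\mathrm{loc}}\cap L_\infty$, Taylor's formula bounds the bracket in \eqref{L} by a constant times
$$
\min\{|y|,1\},\qquad\min\{|y|^2,1\},\qquad\text{or}\qquad\min\{|y|^2,|y|\},
$$
according as $\sigma<1$, $\sigma=1$, or $\sigma>1$. In each case the bound is integrable against $K$. The constant is locally uniform in $x$, and is uniform if $u\in C_b^2$. Hence $Lu$ is continuous, and it is bounded if $u\in C^2_b$. By Fubini's theorem,
\begin{equation}\label{comm}
L(\varphi*u)=\varphi*Lu
\end{equation}
if $\varphi\in C_0^\infty$, and also if $\varphi\in L_1$ and $u\in C_b^2$. These statements apply in particular to $\fL$.

Recall that $P_tg=p_t*g$, where $p_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/(4t)}$, and that $P_{t+\tau}=P_\tau P_t$ and $\|P_tg\|\le\|g\|$. Define a measure on $(0,\infty)$ by
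$$
\mu(d\tau)=\frac{\sigma/2}{\Gamma(1-\sigma/2)}\,\tau^{-1-\sigma/2}\,d\tau.
$$

\begin{lemma}[Subordination]\label{sub}
We have $\kappa^{-1}\le N/\nu$ and
\begin{equation}\label{lower}
K(y)\ge\kappa\int_0^\infty p_\tau(y)\,\mu(d\tau).
\end{equation}
Moreover, for $v\in C_b^2$,
\begin{equation}\label{bochner}
\fL v(x)=\int_0^\infty\big(v(x)-P_\tau v(x)\big)\,\mu(d\tau).
\end{equation}
\end{lemma}

\begin{proof}
Since $(2-\sigma)\Gamma(1-\sigma/2)=2\Gamma(2-\sigma/2)$, the quotient $c_{d,\sigma}/(2-\sigma)$ extends continuously to $\sigma\in[0,2]$. This gives the bound for $\kappa^{-1}$. The substitution $\rho=|y|^2/(4\tau)$ shows that
$$
\int_0^\infty p_\tau(y)\,\mu(d\tau)=c_{d,\sigma}|y|^{-d-\sigma},
$$
so \eqref{lower} is the lower bound in \eqref{ell}. To get \eqref{bochner}, insert this expression for the kernel into \eqref{L} and integrate in $y$ first. The gradient term drops out because $p_\tau$ and $\chi^{(\sigma)}$ are even.
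\end{proof}

\begin{lemma}\label{heat}
For a bounded continuous function $g$, $t>0$, and $h\in\bR^d$,
\begin{equation}\label{heat1}
\|\Delta P_t\delta_hg\|\le N\min\Big\{1,\frac{|h|}{\sqrt t}\Big\}\frac{\omega_g(\sqrt t)}{t}.
\end{equation}
\end{lemma}

\begin{proof}
Dividing a segment into pieces of length at most $\sqrt t$ gives
$$
|g(x-y)-g(x)|\le(1+|y|/\sqrt t)\,\omega_g(\sqrt t).
$$
For $k=2,3$, the kernel $D^kp_t$ has integral zero. Hence, by scaling,
$$
\|D^kP_tg\|\le\omega_g(\sqrt t)\int_{\bR^d}|D^kp_t(y)|\,(1+|y|/\sqrt t)\,dy\le Nt^{-k/2}\omega_g(\sqrt t).
$$
The left-hand side of \eqref{heat1} is at most $2\|\Delta P_tg\|$, and it is also at most $|h|\,\|\nabla\Delta P_tg\|$. The lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

We begin with the maximum principle, in a form that retains the contribution of the kernel.

\begin{lemma}[Maximum principle]\label{max}
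For every $v\in C_b^2$,
\begin{equation}\label{mp}
\lambda\|v\|+\kappa\int_0^\infty\big(\|v\|-\|P_\tau v\|\big)\,\mu(d\tau)\le\|(L-\lambda)v\|.
\end{equation}
Both terms on the left are nonnegative.
\end{lemma}

\begin{proof}
Suppose first that $v(x_0)=\|v\|$ for some $x_0$. Then $\nabla v(x_0)=0$ and $v(x_0)-v(x_0+y)\ge0$ for all $y$. By \eqref{lower} and Tonelli's theorem,
\begin{align*}
(\lambda-L)v(x_0)&=\lambda\|v\|+\int_{\bR^d}\big(v(x_0)-v(x_0+y)\big)K(y)\,dy\\
&\ge\lambda\|v\|+\kappa\int_0^\infty\big(\|v\|-P_\tau v(x_0)\big)\,\mu(d\tau),
\end{align*}
which implies \eqref{mp}.

In general, we may assume that $\sup v=\|v\|$, replacing $v$ by $-v$ if necessary. Fix $\eta\in C_0^\infty$ with $0\le\eta\le1=\eta(0)$. For $\varepsilon>0$, choose $x_\varepsilon$ with $v(x_\varepsilon)>\|v\|-\varepsilon$, and set $v_\varepsilon=v+\varepsilon\eta(\cdot-x_\varepsilon)$. Then $v_\varepsilon(x_\varepsilon)>\|v\|$, while $v_\varepsilon\ge v$ everywhere and $v_\varepsilon=v$ outside a compact set. So $v_\varepsilon$ takes the value $\|v_\varepsilon\|$ and therefore satisfies \eqref{mp}. As $\varepsilon\to0$, we have $v_\varepsilon\to v$ and $Lv_\varepsilon\to Lv$ uniformly. Fatou's lemma now gives \eqref{mp} for $v$.
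\end{proof}

\begin{proposition}\label{key}
Let $v\in C_b^2$ and $g=(L-\lambda)v$. Then
$$
\kappa\,\|\fL v\|\le\int_0^\infty\|\Delta P_tg\|\,dt.
$$
\end{proposition}

\begin{proof}
The function $m(t)=\|\Delta P_tv\|$ is nonincreasing. It is bounded by $\|\Delta v\|$ and by $N\|v\|/t$. By \eqref{comm}, we have $(L-\lambda)\Delta P_tv=\Delta P_tg$. Thus Lemma \ref{max}, applied to $\Delta P_tv$, gives
\begin{equation}\label{one}
\kappa\int_0^\infty\big(m(t)-m(t+\tau)\big)\,\mu(d\tau)\le\|\Delta P_tg\|.
\end{equation}
Since $\partial_tP_tv=\Delta P_tv$, we also have
\begin{equation}\label{two}
\|v-P_\tau v\|\le\int_0^\tau m(t)\,dt=\int_0^\infty\big(m(t)-m(t+\tau)\big)\,dt.
\end{equation}
The equality holds because $\int_T^{T+\tau}m(t)\,dt\to0$ as $T\to\infty$. Using in turn \eqref{bochner}, \eqref{two}, Tonelli's theorem, and \eqref{one}, we obtain
$$
\kappa\,\|\fL v\|\le\kappa\int_0^\infty\!\!\int_0^\infty\big(m(t)-m(t+\tau)\big)\,dt\,\mu(d\tau)\le\int_0^\infty\|\Delta P_tg\|\,dt.\qedhere
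$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u^{(\varepsilon)}\in C_b^2$ be the standard mollification of $u$, with a nonnegative kernel supported in $B_\varepsilon$. By \eqref{comm},
$$
(L-\lambda)u^{(\varepsilon)}=f^{(\varepsilon)},\qquad \fL u^{(\varepsilon)}=\big(\fL u\big)^{(\varepsilon)}.
$$
Mollification increases neither supremum norms nor moduli of continuity. Moreover, $u^{(\varepsilon)}\to u$ and $\fL u^{(\varepsilon)}\to\fL u$ pointwise, because $u$ and $\fL u$ are continuous. It therefore suffices to prove \eqref{sup} and \eqref{dini} for $u\in C_b^2$.

Note that $(L-\lambda)\delta_hu=\delta_hf$. Lemma \ref{max}, applied to $u$ and to $\delta_hu$, gives \eqref{sup}. For $|h|\le r$, Proposition \ref{key} with $v=\delta_hu$ and Lemma \ref{heat} give
$$
\kappa\,\|\delta_h\fL u\|\le\int_0^\infty\|\Delta P_t\delta_hf\|\,dt\le N\int_0^\infty\min\Big\{1,\frac r{\sqrt t}\Big\}\,\omega_f(\sqrt t)\,\frac{dt}t.
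$$
With $t=\rho^2$ and $\kappa^{-1}\le N/\nu$, this is \eqref{dini}.

We now return to the original $u$. If $f$ is Dini continuous, then the last integral is finite, and it tends to zero as $r\to0$ by dominated convergence. Hence $\fL u$ is uniformly continuous. It is also bounded, since it differs by at most $\omega_{\fL u}(1)$ from its mollification $\fL u^{(1)}$, and $u^{(1)}\in C_b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $f\in C^\alpha$, the bracket in \eqref{dini} is at most
$$
\Big(\frac1\alpha+\frac1{1-\alpha}\Big)r^\alpha[f]_{C^\alpha}.
$$
If $f\in C^{0,1}$, then $\omega_f(\rho)\le\min\{\rho,2\}\|f\|_{C^{0,1}}$, and for $r\le1/2$ the bracket is at most $r(3+|\log r|)\|f\|_{C^{0,1}}$. Together with \eqref{sup}, these bounds give \eqref{holder} and \eqref{loglip}. In case i), $\fL u$ is bounded by Theorem \ref{thm1}, so it belongs to $C^\alpha$.

It remains to check that $u\in C^\alpha$ in case i), which does not follow from \eqref{holder} when $\lambda=0$. For $\tau\ge1$ we have $\|P_\tau\delta_hu\|\le|h|\,\|\nabla P_\tau u\|\le N|h|\,\|u\|$. Apply \eqref{mp} to $\delta_hu^{(\varepsilon)}$, keep only the integral over $\tau\ge1$, and let $\varepsilon\to0$. This yields
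$$
\|\delta_hu\|\le N|h|\,\|u\|+\frac{\omega_f(|h|)}{\kappa\,\mu([1,\infty))}.
$$
Since $u$ is bounded, it follows that $u\in C^\alpha$.
\end{proof}

\begin{remark}
Proposition \ref{key} also gives the Zygmund estimate mentioned in \cite{DK} after Theorem 1.2. Suppose that $f$ is bounded and $\|\delta_h^2f\|\le M|h|$ for all $h$. If $\varphi$ is $\Delta p_t$ or an entry of $D^2\Delta p_t$, then $\varphi$ is even and has integral zero, so
$$
\varphi*f(x)=\frac12\int_{\bR^d}\varphi(y)\big(f(x+y)-2f(x)+f(x-y)\big)\,dy.
$$
Hence $\|\Delta P_tf\|\le NMt^{-1/2}$ and $\|D^2\Delta P_tf\|\le NMt^{-3/2}$. Taking $v=\delta_h^2u$ in the proposition, after mollification, we find
$$
\kappa\,\|\delta_h^2\fL u\|\le NM\int_0^\infty\min\Big\{1,\frac{|h|^2}t\Big\}\frac{dt}{\sqrt t}\le NM|h|.
$$
\end{remark}

\end{document}
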